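\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\def\qed{\hfill$\Box$\medskip}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\I{\mathcal{I}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\begin{document}
\title{Superposition and Erd\H os-Ko-Rado graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighting of the subsets of a finite set is \emph{EKR} if no intersecting family is heavier than the heaviest star. This property is usually lost when weightings are added. We show that two basic classes of examples can be added without restriction.

The first class consists of the families of independent $r$-sets in those induced subgraphs of a fixed graph which are disjoint unions of complete graphs of order at least two. A single summand gives the theorem of Holroyd, Spencer and Talbot. The second consists of the families of all $r$-subsets of sets of size at least $2r$. A single summand gives the Erd\H os-Ko-Rado theorem.

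It follows that the Holroyd-Talbot conjecture holds for every graph and every $r\leq\mu/2$, including its uniqueness statement, when each independent set is counted once for every maximal independent set containing it. We deduce the unweighted statement under regularity or symmetry assumptions, but not in general.
\end{abstract}

\section{Introduction}
All graphs and ground sets are finite. A family is \emph{intersecting} if $A\cap B\neq\emptyset$ for all members $A,B$, not necessarily distinct. We write $F^{(r)}$ for the family of $r$-subsets of a set $F$, and $\I^{(r)}(G)$ for the family of independent $r$-sets of a graph $G$. The members of a family that contain a given point form a \emph{star}. The family is \emph{EKR} if some star is a largest intersecting subfamily, and \emph{strictly EKR} if every largest intersecting subfamily is a star. A graph $G$ is called (strictly) \emph{$r$-EKR} when $\I^{(r)}(G)$ is (strictly) EKR.

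We start from the following two results.

\begin{thm}[Erd\H os, Ko and Rado \cite{EKR}]\label{ekr}
The family $F^{(r)}$ is EKR if $|F|\geq 2r$, and strictly EKR if $|F|>2r$.
\end{thm}

\begin{thm}[Holroyd, Spencer and Talbot \cite{HST}]\label{hst}
A graph with at least $r$ components, all complete and none a single vertex, is $r$-EKR.
\end{thm}

Let $\mu(G)$ be the least size of a maximal independent set of $G$. The central problem in the area is the following.

\begin{conj}[Holroyd and Talbot \cite{HT}]\label{ht}
Every graph $G$ is $r$-EKR for $r\leq\mu(G)/2$, and strictly so for $r<\mu(G)/2$.
\end{conj}

Borg \cite{B} extended the conjecture to hereditary families, with $\mu$ the least size of a maximal member, and proved it when $\mu$ exceeds a cubic function of $r$. Kupavskii \cite{K} reduced this to $r$ times a polylogarithmic factor. The exact range is known for various classes of graphs, many of them required to have an isolated vertex \cite{BH,HK,W}; see the survey \cite{H}.

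To state our results we need weights. A \emph{weight} on $V$ is a non-negative function $w$, not identically zero, on the non-empty subsets of $V$. Put
\[
w(\A)=\sum_{A\in\A}w(A),\qquad w_v=\sum_{A\ni v}w(A).
\]
We call $w$ \emph{EKR} if $w(\A)\leq\max_v w_v$ for every intersecting family $\A$ of sets of positive weight. It is \emph{strictly EKR} if moreover equality forces the members of $\A$ to have a common point. For the indicator function $\one[\F]$ of a family $\F$ these are the notions defined above.

A sum of EKR weights need not be EKR: each edge of a triangle is an EKR family by itself, but the three together are not. Our main results say that the families in Theorem \ref{hst} can nevertheless be superposed freely within any graph, and that the same is true of the families in Theorem \ref{ekr}.

\begin{thm}\label{cliquethm}
Let $H_1,\ldots,H_k$ be induced subgraphs of an arbitrary graph $G$. Suppose that $H_i$ has at least $r_i\geq1$ components, all complete and of order at least two. Then for all $c_1,\ldots,c_k>0$ the weight
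\[
\sum_{i=1}^k c_i\,\one[\I^{(r_i)}(H_i)]
\]
is EKR. It is strictly EKR if all the components have order at least three.
\end{thm}

\begin{thm}\label{slicethm}
Let $F_1,\ldots,F_k$ be sets and $m_1,\ldots,m_k$ be integers with $1\leq m_i\leq r$ and $|F_i|\geq r+m_i$. Then for all $c_1,\ldots,c_k>0$ the weight
\[
\sum_{i=1}^k c_i\,\one[F_i^{(m_i)}]
\]
is EKR. It is strictly EKR if $|F_i|>r+m_i$ for every $i$.
\end{thm}

Taking $k=1$ recovers Theorems \ref{hst} and \ref{ekr}. Applying those theorems to each summand separately bounds $w(\A)$ only by the sum of the $k$ heaviest stars, and this can be $k$ times the bound proved here.

The hypotheses leave little room. When $m_i=r\geq2$ the condition $|F_i|\geq2r$ is best possible, already for $k=1$. We show at the end of the paper that for $2\leq m_i\leq r$ one cannot replace $r+m_i$ by $r+m_i-2$. We also show that summands of the two kinds cannot be mixed, even within one graph.

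Theorem \ref{slicethm} gives Conjecture \ref{ht}, and Borg's extension of it, with multiplicities.

\begin{thm}\label{multthm}
Let $\HH$ be a hereditary family, for instance the family of independent sets of a graph, and let $1\leq r\leq\mu(\HH)/2$. Give each $r$-set weight equal to the number of maximal members of $\HH$ containing it. This weight is EKR, and strictly EKR if $r<\mu(\HH)/2$.
\end{thm}

We have not been able to remove the multiplicities in general, so Conjecture \ref{ht} itself is not settled here. They do disappear in the following situations.

\begin{thm}\label{regthm}
A non-empty family $\F$ of $r$-sets is EKR in each of these cases.
\begin{itemize}
\item[(i)] $\F$ consists of the $r$-sets of a hereditary family $\HH$ with $\mu(\HH)\geq2r$, and all members of $\F$ lie in the same number of maximal members of $\HH$.
\item[(ii)] $\F$ is an orbit of a permutation group, and $F^{(r)}\subseteq\F$ for some set $F$ with $|F|\geq2r$.
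\item[(iii)] $\F$ is an orbit of a permutation group, and there are $r$ disjoint pairs, none contained in a member of $\F$, such that every set formed by choosing one point from each pair belongs to $\F$.
\end{itemize}
In (i) and (ii) the family is strictly EKR if the inequality is strict.
\end{thm}

For example, (i) proves Conjecture \ref{ht} whenever distinct maximal independent sets share fewer than $r$ vertices. Part (ii) applies to the $r$-sets of mutually orthogonal non-isotropic points in a finite non-degenerate Hermitian space of dimension at least $2r$. Part (iii) applies to the linearly independent $r$-sets of pairwise collinear points in a finite classical polar space of rank at least $r$, using $r$ mutually orthogonal hyperbolic pairs. Both families are orbits by Witt's theorem.

We do not locate a heaviest star. Instead we attach to each intersecting family a probability distribution $\lambda$ on the ground set, and show that a star with centre chosen according to $\lambda$ is on average at least as heavy, in every summand at once. Statements of this form go back to Kleitman's strengthening of Chv\'atal's conjecture, and the use of Fourier weights to define $\lambda$ is due to Kahn; see \cite{FKKK}. Chang, Liu and Liu \cite{CLL} recently proved Kleitman's conjecture, which implies that every weight decreasing under inclusion is EKR. Our weights are not in general decreasing, and we do not use that theorem.

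Two key lemmas supply the distributions. We write $\lambda(F)=\sum_{v\in F}\lambda(v)$. If $M$ is a matching, then $\T(M)$ denotes the family of sets consisting of one end of each edge of $M$.

\begin{lem}\label{matchlem}
Let $\A$ be a non-empty intersecting family of independent sets of a graph $G=(V,E)$. There is a probability distribution $\lambda$ on $V$ with the following properties.
\begin{itemize}
\item[(i)] For every $r\geq1$ and every induced matching $M$ with $r$ edges,
\[
|\A\cap\T(M)|\leq2^{r-1}\lambda(V(M)).
\]
\item[(ii)] If the members of $\A$ have no common vertex and $\lambda(u)>0$, then there is a vertex $u'\neq u$ such that the inequality in (i) is strict whenever $u\in V(M)$ and $u'\notin V(M)$.
\end{itemize}
\end{lem}

\begin{lem}\label{slicelem}
Let $\A$ be a non-empty intersecting family of subsets of $V$, each of size at most $r$. There is a probability distribution $\lambda$ on $V$ such that, whenever $1\leq m\leq r$ and $F\in V^{(r+m)}$,
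\[
|\A\cap F^{(m)}|\leq\binom{r+m-1}{m-1}\lambda(F).
\]
The inequality is strict if $m<r$ and $0<|\A\cap F^{(m)}|<\binom{r+m-1}{m-1}$.
\end{lem}

The proof of Lemma \ref{matchlem} uses, one edge at a time, the observation underlying the contraction lemma of \cite{HST}. The proof of Lemma \ref{slicelem} assigns independent random vectors to the points and works in their exterior algebra. The use of generic vectors in this way originates with Lov\'asz \cite{L77}, and intersecting families are treated as self-annihilating subspaces in \cite{SW}. The device of taking a difference of two orthogonal projections and counting eigenvalues $\pm1$ appears, on the discrete cube, in the work of Ellis, Filmus and Friedgut \cite{EFF}.

\section{Proofs}
Both lemmas use the Hoeffding, or Efron-Stein, decomposition \cite{ES}. Let $(\xi_v)_{v\in V}$ be independent random variables, and let $h$ be a bounded measurable function of them with values in a finite-dimensional Euclidean space. Write $\E_Fh$ for the conditional expectation of $h$ given $(\xi_v)_{v\in F}$. The decomposition provides functions $h_T$, for $T\subseteq V$, which are pairwise orthogonal in $L^2$ and satisfy $\E_Fh=\sum_{T\subseteq F}h_T$ for all $F\subseteq V$.

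Suppose that $\E h=0$ and $\E\|h\|^2\leq1$, and put
\[
\lambda_h(v)=\sum_{T\ni v}\frac{\E\|h_T\|^2}{|T|}.
\]
As $h_\emptyset=0$, we have $\lambda_h(V)=\E\|h\|^2\leq1$, and for every $F\subseteq V$
\begin{equation}\label{drop}
\E\|\E_Fh\|^2=\sum_{T\subseteq F}\E\|h_T\|^2\leq\sum_{T\neq\emptyset}\frac{|T\cap F|}{|T|}\,\E\|h_T\|^2=\lambda_h(F).
\end{equation}
This inequality is strict if $h_T\neq0$ for some $T$ meeting both $F$ and $V\setminus F$.

\medskip
\emph{Proof of Lemma \ref{matchlem}:}
List the edges of $G$ as $e_1,\ldots,e_p$, and let $G_j$ be $G$ with $e_1,\ldots,e_j$ deleted. Choose successively
\[
\A\subseteq\A_0\subseteq\A_1\subseteq\cdots\subseteq\A_p,
\]
where $\A_j$ is maximal among intersecting families of independent sets of $G_j$. By maximality, an independent set of $G_j$ that meets every member of $\A_j$ belongs to $\A_j$. This applies in particular to independent supersets of members.

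Since $G_p$ has no edges, $\U=\A_p$ is a maximal intersecting family of subsets of $V$. It is therefore closed under taking supersets and contains exactly one set from each complementary pair. Let $X$ be a uniformly random subset of $V$, and let $\xi_v$ be $1$ if $v\in X$ and $-1$ otherwise. Put $h=1$ if $X\in\U$ and $h=-1$ otherwise. Then $\E h=0$ and $\E h^2=1$, so $\lambda=\lambda_h$ is a probability distribution.

For $F\subseteq V$ we have $\E_Fh=1$ when $X\cap F\in\U$, and $\E_Fh=-1$ when $F\setminus X\in\U$. These events are disjoint and equally likely, so (\ref{drop}) gives
\begin{equation}\label{cube}
2\,\PP(X\cap F\in\U)\leq\lambda(F).
\end{equation}

Now let $M$ be an induced matching with $r$ edges. For $0\leq j\leq p$ form a random set $X_j\subseteq V(M)$ by making the following choices independently. From each edge of $M$ among $e_1,\ldots,e_j$ take a uniformly random subset, and from each other edge of $M$ take a uniformly random end. Because $M$ is induced, $X_j$ is always independent in $G_j$. We claim that
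\begin{equation}\label{step}
\PP(X_{j-1}\in\A_{j-1})\leq\PP(X_j\in\A_j)\qquad(1\leq j\leq p).
\end{equation}

If $e_j\notin M$, then $X_{j-1}$ and $X_j$ have the same distribution and the claim is clear. So let $e_j=\{u,v\}\in M$, and condition on the set $S$ chosen from the other edges of $M$, which has the same distribution on both sides. There are three cases.

If neither $S\cup\{u\}$ nor $S\cup\{v\}$ is in $\A_{j-1}$, the conditional probability on the left is $0$.

If just one is, say $S\cup\{u\}$, that probability is $1/2$. Both $S\cup\{u\}$ and $S\cup\{u,v\}$ are then in $\A_j$, so the conditional probability on the right is at least $1/2$.

If both are, then $S$ meets every member of $\A_{j-1}$, since no member contains both $u$ and $v$. Hence $S\in\A_{j-1}$. All four sets between $S$ and $S\cup\{u,v\}$ are then in $\A_j$, and both conditional probabilities are $1$.

This proves (\ref{step}). As $X_0$ is uniform on $\T(M)$ and $X_p$ is distributed as $X\cap V(M)$, inequalities (\ref{cube}) and (\ref{step}) give
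\[
2^{-r}|\A\cap\T(M)|\leq\PP(X_p\in\U)\leq\lambda(V(M))/2,
\]
which is (i).

For (ii), suppose that $\lambda(u)>0$ and that $\{u\}$ is the only set $T\ni u$ with $h_T\neq0$. Then $h=c\,\xi_u+g$, where $c\neq0$ is a constant and $g$ does not depend on $\xi_u$. Both $g+c$ and $g-c$ take values in $\{-1,1\}$, so $g=0$ and $c=\pm1$. Since $\U$ is closed under taking supersets, $c=1$. Thus every member of $\A$ contains $u$, contrary to hypothesis. Hence $h_T\neq0$ for some $T$ containing $u$ and another vertex $u'$. Now (\ref{drop}), and with it (\ref{cube}), is strict whenever $u\in F$ and $u'\notin F$.\qed

\emph{Proof of Lemma \ref{slicelem}:}
Let $Q=\mathbb{R}^{2r}$. Give $\bigwedge^rQ$ the inner product for which the wedge products $e_I$ of standard basis vectors are orthonormal, and let $N=\binom{2r}{r}$ be its dimension. The Hodge star is the isometry $*$ of $\bigwedge^rQ$ defined by
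\[
\alpha\wedge *\beta=\langle\alpha,\beta\rangle\,e_1\wedge\cdots\wedge e_{2r}.
\]
It satisfies $**=\pm1$. On symmetric operators on $\bigwedge^rQ$ we use the Euclidean norm given by $\|S\|^2=\mathrm{tr}(S^2)/N$.

Let $(\xi_v)_{v\in V}$ be independent standard Gaussian vectors in $Q$. For $A\subseteq V$ let $\xi_A$ be the wedge product of the $\xi_v$ with $v\in A$, in some fixed order. Define the random subspace
\[
L=\sum_{A\in\A}\xi_A\wedge{\textstyle\bigwedge^{r-|A|}Q}\ \subseteq\ {\textstyle\bigwedge^rQ}.
\]
Since $\A$ is intersecting, $\alpha\wedge\beta=0$ for all $\alpha,\beta\in L$. Hence $L$ is orthogonal to $*L$. Put
\[
h=P_L-P_{*L},
\]
where $P$ denotes orthogonal projection. This is a measurable function of the $\xi_v$, as one sees from the Gram-Schmidt process. Its eigenvalues lie in $\{-1,0,1\}$, so $\|h\|^2\leq1$, and its trace is zero.

We next show that $\E h=0$. An orthogonal map $g$ of $Q$ induces an isometry $\hat g$ of $\bigwedge^rQ$, which commutes with $*$ up to sign. Replacing every $\xi_v$ by $g\xi_v$ preserves their joint distribution and replaces $h$ by $\hat gh\hat g^{-1}$. So $\E h$ commutes with every $\hat g$. The diagonal maps with entries $\pm1$ act on distinct $e_I$ by distinct characters, so $\E h$ is diagonal. Permutations of the coordinates show that its diagonal entries are equal. Having trace zero, it vanishes.

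We may therefore apply (\ref{drop}). Let $\lambda$ be any probability distribution on $V$ with $\lambda(v)\geq\lambda_h(v)$ for all $v$.

Fix $m$ and $F$ as in the statement, and let $a=|\A\cap F^{(m)}|$. We may assume that $a>0$. Let $D$ be a set of $r-m$ new points, and let $b$ be the number of $r$-subsets of $F\cup D$ containing a member of $\A\cap F^{(m)}$. Consider
\[
L_F=\sum_{A\in\A\cap F^{(m)}}\xi_A\wedge{\textstyle\bigwedge^{r-m}Q}.
\]
Almost surely the vectors $(\xi_v)_{v\in F}$ are linearly independent, and so extend to a basis of $Q$ indexed by $F\cup D$. In the associated basis of $\bigwedge^rQ$, the space $L_F$ is spanned by the elements indexed by the $r$-sets just counted. Thus $\dim L_F=b$.

The space $L_F$ depends only on $(\xi_v)_{v\in F}$. Whatever the remaining vectors are, $h$ acts as $1$ on $L_F$ and as $-1$ on $*L_F$. Averaging over those vectors, we see that the symmetric operator $\E_Fh$ does the same. It therefore has at least $2b$ eigenvalues of modulus one, and (\ref{drop}) yields $2b/N\leq\lambda(F)$. That is,
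\begin{equation}\label{upper}
b\leq\binom{2r-1}{r}\lambda(F).
\end{equation}
If $m=r$ then $b=a$ and we are done.

For $m<r$ we use Lov\'asz's form of the Kruskal-Katona theorem \cite[Problem 13.31]{L}: if a family of $r$-sets has size $\binom xr$, with $x\geq r$ real, then at least $\binom{x}{r-i}$ sets of size $r-i$ lie inside its members. We apply this to the complements in $F$ of the members of $\A\cap F^{(m)}$. Write $a=\binom xr$ and $y=r+m-1$. Theorem \ref{ekr} gives $a\leq\binom yr$, so $r\leq x\leq y$. For $1\leq i\leq r-m$ the ratio
\[
\binom{x}{r-i}\Big/\binom xr=\prod_{j=1}^i\frac{r-j+1}{x-r+j}
\]
is strictly decreasing in $x$. Hence, for $0\leq i\leq r-m$, at least $a\binom{y}{r-i}/\binom yr$ of the $(m+i)$-subsets of $F$ contain a member of $\A\cap F^{(m)}$. Each can be completed to an $r$-set by points of $D$ in $\binom{r-m}{i}$ ways. By Vandermonde's identity,
\begin{equation}\label{lower}
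b\geq\frac{a}{\binom yr}\sum_{i=0}^{r-m}\binom{r-m}{i}\binom{y}{r-i}=\frac{a}{\binom yr}\binom{2r-1}{r},
\end{equation}
with strict inequality if $x<y$. As $\binom yr=\binom{r+m-1}{m-1}$, both assertions follow from (\ref{upper}) and (\ref{lower}).\qed

\emph{Proof of Theorem \ref{cliquethm}:}
Let $w$ be the given weight. Let $\mathcal M_i$ be the set of matchings consisting of $r_i$ edges from distinct components of $H_i$. These are induced matchings of $G$. For an edge $e$ of $H_i$ let $t_i(e)$ be the order of its component. A vertex in a component of order $t$ lies on $t-1$ edges of that component, so
\[
\one[\I^{(r_i)}(H_i)]=\sum_{M\in\mathcal M_i}\Big(\prod_{e\in M}\frac1{t_i(e)-1}\Big)\one[\T(M)].
\]
Thus $w$ is a combination, with positive coefficients, of the functions $\one[\T(M)]$ with $M\in\bigcup_i\mathcal M_i$.

Let $\A$ be a non-empty intersecting family of sets of positive weight. Its members are independent in $G$, so we may take $\lambda$ from Lemma \ref{matchlem}. The right side of the inequality in part (i) of that lemma equals $\sum_{A\in\T(M)}\lambda(A)$. Adding these inequalities with the above coefficients gives
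\begin{equation}\label{sum}
w(\A)\leq\sum_Aw(A)\lambda(A)=\sum_v\lambda(v)w_v\leq\max_vw_v.
\end{equation}

Suppose now that all components have order at least three and that the members of $\A$ have no common vertex. Some $M\in\mathcal M_i$, for some $i$, has $\A\cap\T(M)\neq\emptyset$. Hence $\lambda(u)>0$ for some vertex $u$ of $H_i$. Take $u'$ from Lemma \ref{matchlem} (ii). Every component of $H_i$ has two vertices other than $u'$, so some matching in $\mathcal M_i$ covers $u$ but not $u'$. Its inequality is strict, and therefore so is the first inequality in (\ref{sum}).\qed

\emph{Proof of Theorem \ref{slicethm}:}
If $m\leq s\leq|F|$, then $\one[F^{(m)}]$ is a positive multiple of the sum of $\one[K^{(m)}]$ over all $K\in F^{(s)}$. We may therefore assume that $|F_i|=r+m_i$ for all $i$. Given a non-empty intersecting family $\A$ of sets of positive weight, Lemma \ref{slicelem} provides a distribution $\lambda$ with
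\[
|\A\cap F_i^{(m_i)}|\leq\sum_{A\in F_i^{(m_i)}}\lambda(A)\qquad(1\leq i\leq k).
\]
Multiplying by $c_i$ and adding gives (\ref{sum}) again.

Under the stronger hypothesis we may instead assume that $|F_i|=r+1+m_i$ for all $i$, and apply Lemma \ref{slicelem} with $r+1$ in place of $r$. Suppose that $w(\A)=\max_vw_v$, and choose $i$ with $\A\cap F_i^{(m_i)}\neq\emptyset$. Equality holds in the lemma for $F_i$, and $m_i<r+1$, so
\[
|\A\cap F_i^{(m_i)}|=\binom{|F_i|-1}{m_i-1}.
\]
Since $|F_i|>2m_i$, Theorem \ref{ekr} shows that $\A\cap F_i^{(m_i)}$ is the star of $F_i^{(m_i)}$ at some point $v$. A set of size at most $r$ that avoids $v$ misses at least $m_i$ points of $F_i\setminus\{v\}$, and so is disjoint from a member of this star. Hence every member of $\A$ contains $v$.\qed

\emph{Proof of Theorem \ref{multthm}:}
Apply Theorem \ref{slicethm} to the maximal members $F_1,\ldots,F_k$ of $\HH$, with every $m_i=r$ and every $c_i=1$.\qed

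\emph{Proof of Theorem \ref{regthm}:}
In case (i) the weight in Theorem \ref{multthm} is a positive multiple of $\one[\F]$.

In case (ii), sum $\one[(gF)^{(r)}]$ over all elements $g$ of the group. The result is invariant, non-zero and supported on the orbit $\F$, so it is a positive multiple of $\one[\F]$. Now apply Theorem \ref{slicethm}.

In case (iii), let $G$ be the graph in which two points are adjacent if no member of $\F$ contains both. The group preserves $G$. The given pairs form a matching $M$ of $G$, and $M$ is induced because two points from different pairs lie in a member of $\T(M)\subseteq\F$. As before, $\sum_g\one[\T(gM)]$ is a positive multiple of $\one[\F]$. Theorem \ref{cliquethm}, applied to the induced subgraphs $gM$, completes the proof.\qed

We finish with the two examples promised in the introduction. Take a point $0$ and sets $R=\{1,\ldots,r\}$, $R'=\{1',\ldots,r'\}$ and $D_1,\ldots,D_r$, all disjoint, and put $F_i=\{0\}\cup(R\setminus\{i\})\cup D_i$. In both examples $\A$ consists of $R$ together with all sets of positive weight that contain $0$ and meet $R$. This family is intersecting.

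First let $2\leq m\leq r$ and $|D_i|=m-2$, so that $|F_i|=r+m-2$. Put
\[
w=\sum_{i=1}^r\one[F_i^{(m)}]+\varepsilon\,\one[(R\cup R')^{(r)}].
\]
For small $\varepsilon>0$ the heaviest star is at $0$. Every $m$-subset of $F_i$ containing $0$ meets $R$, so $w(\A)=w_0+\varepsilon$. Thus Theorem \ref{slicethm} fails with $r+m_i-2$ in place of $r+m_i$.

Next let $|D_i|=r$, and let $G$ be the graph whose edge set is the matching $M=\{11',\ldots,rr'\}$. Each $F_i$ is an independent $2r$-set of $G$. With $s=\binom{2r-1}{r-1}$, put
\[
w=\sum_{i=1}^r\one[F_i^{(r)}]+2^{1-r}s\,\one[\T(M)].
\]
Then $\max_vw_v=rs$, while $w(\A)=r(s-r)+2^{1-r}s$. For $r=9$ we have $2^{1-r}s=24310/256>81=r^2$, so $w$ is not EKR. Hence the summands of Theorems \ref{cliquethm} and \ref{slicethm} cannot in general be combined.

\end{document}
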